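\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Rgen}{R^{\mathrm{gen}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Der}{Der}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

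\title{Tight closure of generic forms beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the tight closure of $n$ generic forms, or of any homogeneous
regular sequence of the ambient polynomial ring, in a general complete
intersection ring of large degree and of dimension $D$. There is an explicit,
usually irrational, number $\tau$ such that the tight closure equals the ideal
in degrees below $\tau$ and the whole ring in degrees above $\tau$. We prove
this in every positive characteristic for $D=3$ and arbitrary degrees, and for
arbitrary $D$ and $n\geq 2^{D-1}$ forms of equal degree. The remaining cases
are reduced to an asymptotic form of Fr\"oberg's conjecture. The main tool is a
restriction theorem, valid in every dimension, which transfers degree bounds
from a single subvariety to the general complete intersection.
\end{abstract}

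\maketitle

\noindent
Mathematics Subject Classification (2020): 13A35; 13D02; 13D40; 14M10.

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let
$R=K[X_0,\ldots,X_4]/(G_1,G_2)$, where $G_1$ and $G_2$ are general forms whose
degrees are large compared with a given number $d$. The ideal
$(X_0^d,\ldots,X_4^d)$ contains $R_m$ only for $m\geq 5d-4$. We will show that
its tight closure is
$$
(X_0^d,\ldots,X_4^d)^*=(X_0^d,\ldots,X_4^d)+R_{>\frac{5+\sqrt5}{4}\,d}\,.
\eqno(*)
$$

Tight closure is due to Hochster and Huneke \cite{HH90}. For an ideal
$I=(f_1,\ldots,f_n)$ in a domain of characteristic $p$ and a power $q$ of $p$,
put $I^{[q]}=(f_1^q,\ldots,f_n^q)$. An element $f$ lies in the tight closure
$I^*$ if some fixed $b\neq0$ satisfies $bf^q\in I^{[q]}$ for all $q$. It lies
in the Frobenius closure $I^F\subseteq I^*$ if $f^q\in I^{[q]}$ for some $q$.

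In graded rings of dimension two the tight closure is governed by the slopes
of the syzygy bundle $\Syz(f_1,\ldots,f_n)$, see \cite{Br04}. Brenner combined
this in \cite{Br08} with restriction theorems for semistable bundles. For
parameters of a polynomial ring whose degrees $d_i$ are not too far apart, he
found in characteristic zero that the closure in a generic two-dimensional
complete intersection ring is $I+R_{\geq(d_1+\ldots+d_n)/(n-1)}$. A restriction
theorem for strong semistability, as needed in characteristic $p$, is due to
Langer \cite{La10}.

Much less is known in dimension $D\geq3$. For $n=D$ parameters there is the
Kodaira vanishing theorem in the form of Huneke--Smith and Hara
\cite{HS,Hara}. Buchweitz and Chen \cite{BC} studied the Frobenius powers of
the maximal ideal of a hypersurface. For generic forms, Brenner and
Fischbacher-Weitz \cite{BF} derived inclusion bounds for tight closure from
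Fr\"oberg's conjecture. To get a formula one must also prove that nothing
enters the closure below the bound.

The bound which we find is the smallest positive zero $\tau$ of the function
$$
\Phi(u)=\frac1{(D-1)!}\sum_{J\subseteq\{1,\ldots,n\}}(-1)^{|J|}
\max\Bigl(u-\sum_{i\in J}d_i,\,0\Bigr)^{D-1}.
$$
Let $f_1,\ldots,f_n$ be a homogeneous regular sequence in $K[X_0,\ldots,X_N]$
of degrees $d_1\leq\ldots\leq d_n$, and let $R$ be a general complete
intersection quotient of dimension $D<n$ and of large degrees. Our main result,
Theorem \ref{main}, says that
\begin{center}
\emph{$I^*$, $I^F$ and $I+R_{>\tau}$ agree in every degree different from $\tau$}
\end{center}
if $D\leq3$, and also for arbitrary $D$ if $\tau\leq 2d_1$. For
$n\geq2^{D-1}$ forms of degree $d$ the second condition holds, and
$\tau=d/(1-n^{-1/(D-1)})$. For $D=3$ and balanced degrees the bound is
$$
\tau=\frac{d_1+\ldots+d_n+\sqrt{\triangle}}{n-1},
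$$
where $\triangle$ is the discriminant of the syzygy bundle (Corollary
\ref{dimthree}). So the slope in Brenner's formula acquires a correction term
from the second Chern class.

Two things are left open. We do not decide the degree $\tau$ itself when $\tau$
is an integer. For $D\geq4$ and $\tau>2d_1$ the formula is in general only
reduced to a weak, asymptotic form of Fr\"oberg's conjecture.

The proof consists of three steps.

1) Degeneration of a complete intersection to a given variety.

2) Differentiation with respect to the coefficients of the equations.

3) Generic forms of large degree in a polynomial ring.

\medskip
1) Degeneration of a complete intersection to a given variety.

We replace semistability by a condition on the Koszul homology of
$f_1^q,\ldots,f_n^q$: up to a small error, $H_0$ should live in degrees below
$\tau q$ and the higher homology in degrees above $\tau q$. This is made
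precise in Section \ref{koszulsection}. In Section \ref{degensection} we show
that for \emph{every} irreducible $Y\subset\PP^N$ the complete intersections
of large degree specialize to a cycle which consists almost entirely of a
multiple of $Y$. So the generic complete intersection behaves almost as well
as the best variety of the same dimension.

\medskip
2) Differentiation with respect to the coefficients of the equations.

The first step gives only approximate information. We turn it into exact
information with the help of differential operators of order less than $q$,
for which $q$th powers are constants. Section \ref{inclusionsection} treats
inclusion. It uses vector fields on the universal complete intersection, as in
\cite{Vo}, and a multiplicity estimate modelled on the product theorem
\cite{Fa} and on \cite{EKL}. Section \ref{exclusionsection} treats exclusion.
Differentiation with respect to generic coefficients in positive
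characteristic was used for another purpose in \cite{PP}. The outcome is the
restriction theorem, Theorem \ref{restriction}, which holds for arbitrary
forms $f_i$ and in every dimension.

\medskip
3) Generic forms of large degree in a polynomial ring.

It remains to find one good variety $Y$. In Section \ref{polysection} we obtain
it from generic forms of degrees $ad_1,\ldots,ad_n$ in $D$ variables, where
$a\gg0$. Their Hilbert function is the subject of Fr\"oberg's conjecture
\cite{Fr}; see \cite{BDL} for recent work. For $D=3$ we apply the theorem of
Anick \cite{An}. For $\tau\leq2d_1$ we prove what is needed by a dimension
count and the Brunn--Minkowski inequality. Section \ref{mainsection} contains
the main theorem and its consequences.

\section{Koszul homology of Frobenius powers}
\label{koszulsection}

The following notation is used throughout. The field $K$ is algebraically
closed of characteristic $p>0$, the letter $q$ denotes a power of $p$, and
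$P=K[X_0,\ldots,X_N]$ has irrelevant ideal $\fm$. We fix $D$ with
$2\leq D\leq N$ and put $c=N+1-D$. The forms $f_1,\ldots,f_n\in P$, $n\geq D$,
have degrees $1\leq d_1\leq\ldots\leq d_n$. We write $I$ for the ideal they
generate in $P$ or in a $P$-algebra.

For degrees $k=(k_1,\ldots,k_c)$ we put $e=k_1\cdots k_c$, and we let $\Aff$
be the affine space of tuples $G=(G_1,\ldots,G_c)$ of forms of these degrees.
A property holds for the \emph{general} complete intersection $P/(G)$ if it
holds for all $G$ in a non-empty open subset of $\Aff$. The \emph{generic}
complete intersection is $\Rgen=K(\Aff)[X_0,\ldots,X_N]/(G)$, where the
coefficients of $G$ are indeterminates.

For a finitely generated graded module $M$ of dimension $\leq D$ we denote by
$e(M)$ its multiplicity in dimension $D$, which is zero if $\dim M<D$. We put
$$
h_j(M;q,t)=\dim H_j(f_1^q,\ldots,f_n^q;M)_t\,.
$$

\begin{definition}
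For a standard-graded $P$-algebra $A$ of dimension $D$ and real numbers
$0\leq v<v'$ we set
$$
h_j(A,[v,v'])=\limsup_{q\to\infty}\ \max_{vq\leq t\leq v'q}\
\frac{h_j(A;q,t)}{e(A)\,q^{D-1}}\,.
$$
\end{definition}

For $j=0$ this is a variant of Trivedi's Hilbert--Kunz density function
\cite{Tr}. In dimension two, strong semistability of the syzygy bundle makes
$h_1$ vanish below the slope and $h_0$ vanish above it.

\begin{lemma}
\label{rank}
Fix $v>0$ and a module $M$ as above. The following hold for $q\to\infty$,
uniformly in $t\leq vq$.
\begin{enumerate}
\item $h_j(M;q,t)\leq 2^n e(M)(vq)^{D-1}+O(q^{D-2})$.
\item If $M$ is a module of rank $\rho$ over a standard-graded domain $A$ of
dimension $D$, then $h_j(M;q,t)=\rho\, h_j(A;q,t)+O(q^{D-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (i) holds already for the terms of the Koszul complex. For (ii),
note that for large $s$ the module $A(-s)^\rho$ embeds into both $M$ and
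$A^\rho$ with cokernels of smaller dimension. Now use (i) and the long exact
sequences.
\end{proof}

Over the locus of regular sequences in $\Aff$, each graded piece of the Koszul
complex is a complex of vector bundles. Hence $h_j(-;q,t)$ is upper
semicontinuous there, and it is minimal at $\Rgen$. We will also use the
following observation twice.

\begin{lemma}
\label{pigeon}
For $s,g\geq1$, the ideal generated by the monomials $X^{s\gamma}$ with
$|\gamma|=g$ contains $\fm^{s(g+N)}$.
\end{lemma}

\begin{proof}
If $|\beta|=s(g+N)$, then $\sum_l\lfloor\beta_l/s\rfloor>(g+N)-(N+1)=g-1$.
\end{proof}

\section{Degenerating a complete intersection to a given variety}
\label{degensection}

\begin{lemma}
\label{flatlimit}
Let $F_1,\ldots,F_h$ be forms in a polynomial ring $P'$ over a field $K'$, and
let $\fq$ be a minimal prime of $(F)=(F_1,\ldots,F_h)$ of height $h$. Then
there is a flat family of graded quotients of $P'$ over a discrete valuation
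ring whose generic fibre is a complete intersection of the same degrees and
whose special fibre $R'$ satisfies $R'_\fq=P'_\fq/(F)$. In particular
$$
\length\bigl(P'_\fq/(F)\bigr)\cdot\deg(P'/\fq)\leq\deg F_1\cdots\deg F_h\,.
$$
\end{lemma}

\begin{proof}
Let $H_1,\ldots,H_h$ be a regular sequence of the same degrees. Over
$K'[s]_{(s)}$ take the algebra defined by the forms $F_i+sH_i$ and divide by
its $s$-torsion. The generic fibre is a complete intersection. At the prime
$(\fq,s)$ the elements $F_1+sH_1,\ldots,F_h+sH_h,s$ are parameters in a regular
local ring, so there is no $s$-torsion at this prime.
\end{proof}

\begin{lemma}
\label{monoid}
Let $A=P/\fq$ be a graded domain of dimension $D$. There is a constant $C$ such
that, whenever all $k_j>C$, there exist forms $F_1,\ldots,F_c$ of degrees
$k_1,\ldots,k_c$ for which $\mu=\length(P_\fq/(F))$ is finite and
$$
\mu\, e(A)\geq(k_1-C)\cdots(k_c-C)\,.
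$$
\end{lemma}

\begin{proof}
A general linear projection maps $\Proj A$ finitely and birationally onto a
hypersurface in $\PP^D$. So in suitable coordinates $A$ is finite and
birational over its subring $B=K[X_0,\ldots,X_D]/(F_0)$, where $F_0$ is
irreducible of degree $e(A)$. Choose a homogeneous $\Delta\in B$,
$\Delta\neq0$, with $\Delta A\subseteq B$, and put $C=\max(e(A),\deg\Delta)$.

Let $r=\lfloor k_1/e(A)\rfloor$. Let $F_1$ be the product of $F_0^r$ with a
suitable power of a linear form outside $\fq$. For $j=2,\ldots,c$ write
$Z_j=X_{D+j-1}$, and let $z_j$ be its image in $A$. The polynomial
$$
\Delta\cdot(Z_j-z_j)^{k_j-\deg\Delta}\in A[Z_j]
$$
has its coefficients in $B$. Hence it lifts to a form $F_j\in P$ of degree
$k_j$.

Let $Q$ be the common quotient field of $A$ and $B$. The ring $P_\fq/(F_0)$ is
the localization of $Q[Z_2,\ldots,Z_c]$ at $(Z_2-z_2,\ldots,Z_c-z_c)$, and
$\Delta$ is a unit in it. So $P_\fq/(F_0,F_2,\ldots,F_c)$ has length
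$\prod_{j\geq2}(k_j-\deg\Delta)$. Since $P_\fq$ is regular, $\mu$ is $r$ times
this number.
\end{proof}

The $F_j$ need not form a regular sequence in $P$. By Lemma \ref{flatlimit}
this does no harm.

\begin{proposition}
\label{universal}
Let $A=P/\fq$ be a graded domain of dimension $D$ and let $0\leq v<v'$. Then
for every $j$
$$
\limsup_{\min k\to\infty}\ h_j(\Rgen,[v,v'])\leq h_j(A,[v,v'])\,.
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{flatlimit} to the forms of Lemma \ref{monoid}. The special
fibre $R'$ has multiplicity $e$. In a graded prime filtration of $R'$ exactly
$\mu$ factors are shifts of $A$, and the multiplicities of the other factors
add up to $e-\mu e(A)$. Semicontinuity and Lemma \ref{rank} give for
$t\leq v'q$
\begin{align*}
h_j(\Rgen;q,t)&\leq h_j(R';q,t)\\
&\leq\mu\,h_j(A;q,t)+2^n\bigl(e-\mu e(A)\bigr)(v'q)^{D-1}+O(q^{D-2})\,.
\end{align*}
Divide by $eq^{D-1}$ and let $q\to\infty$. The result follows, since
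$\mu e(A)/e\to1$ for $\min k\to\infty$.
\end{proof}

\section{Differential operators and the inclusion bound}
\label{inclusionsection}

In this section $R=\Rgen$ and $L=K(\Aff)$. The universal complete intersection
$\mathcal X\subset\Aff\times\PP^N$ is a vector bundle over $\PP^N$. It follows
that $R$ is a domain which is regular outside $R_+$. It is essential here that
we do not pass to the algebraic closure of $L$.

\begin{lemma}
\label{franchetta}
Every homogeneous prime $\fp\neq R_+$ of $R$ satisfies $\deg(R/\fp)\geq e$.
\end{lemma}

\begin{proof}
The Chow groups of $\mathcal X$ are generated by the powers of the hyperplane
class \cite[Proposition 1.9]{Fu}, and they surject onto those of the generic
fibre $\Proj R$. So the degree of every cycle on $\Proj R$ is divisible by $e$.
\end{proof}

We now define the operators. Let $M$ be an $(N+1)\times(N+1)$ matrix of
indeterminates. Consider the vector space of tuples $H=(H_1,\ldots,H_c)$, where
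$H_j(X,Z)$ is a form of bidegree $(1,k_j)$ in two sets of $N+1$ variables with
$H_j(X,X)=0$. Let $H$ be the element of this space with indeterminate
coordinates. We write $\lambda$ for the collection of all these new
indeterminates. The substitution
$$
X\mapsto X'=(1+M)X,\qquad
G(Z)\mapsto G'(Z)=\bigl(G+H(X,\cdot)\bigr)\bigl((1+M)^{-1}Z\bigr)
$$
acts on the variables and on the coefficients of $G$, and it satisfies
$G'(X')=G(X)$. It is the identity modulo $\lambda$. So it extends to the
localization $R$ and gives a homomorphism of $K$-algebras
$$
\varphi:R\longrightarrow R[[\lambda]],\qquad
\varphi(b)=\sum_\alpha\varphi_\alpha(b)\lambda^\alpha\,.
$$
Since $H$ is linear in $X$, each $\varphi_\alpha$ is homogeneous and raises
degrees by at most $|\alpha|$.

\begin{lemma}
\label{operators}
The operators $\varphi_\alpha$ have the following properties.
\begin{enumerate}
\item For every $t$, the ideal $I^{[q]}R:\fm^t$ is stable under all
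$\varphi_\alpha$ with $|\alpha|<q$.
\item Let $\fp\neq R_+$ be a homogeneous prime. If $\varphi_\alpha(b)\in\fp$
for all $|\alpha|\leq s$, then $b\in\fp^{s+1}R_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We have $\varphi(f_i^q)\equiv f_i^q$ modulo $(\lambda)^q$. So for
$b\in I^{[q]}R:\fm^t$ and $w\in P_t$, the coefficients of order less than $q$
of $\varphi(b)\varphi(w)$ lie in $I^{[q]}R$. Every element of $P_t$ is a
$K[[\lambda]]$-linear combination of such $\varphi(w)$, and the claim follows.

(ii). The variety $W=\{(G,x):x\neq0,\ G(x)=0\}$ is smooth over $K$, and $R_\fp$
is one of its local rings. The derivations $\varphi_\alpha$ with $|\alpha|=1$
span the tangent space of $W$ at every point. Indeed, $M$ moves $x$ in all
directions, and $H(x,\cdot)$ runs through all tuples of forms which vanish at
$x$. Since $K$ is perfect, $\fp R_\fp/\fp^2R_\fp$ injects into
$\Omega_{R_\fp/K}\otimes\kappa(\fp)$. Therefore the local homomorphism
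$R_\fp\to\kappa(\fp)[[\lambda]]$ induced by $\varphi$ is injective on cotangent
spaces. Both rings are regular with the same residue field, so the map of
associated graded rings is injective too.
\end{proof}

\begin{proposition}
\label{boost}
Suppose that $\fc=I^{[q]}R:\fm^t$ contains a non-zero form of degree $s\geq1$,
and that $2^Ds\leq q$. Then $R_{t'}\subseteq I^{[q]}R$ for all
$$
t'\geq t+2^{D-1}Ds+k_1+\ldots+k_c\,.
$$
\end{proposition}

\begin{proof}
We claim that for $r<q$ with $\fc_r\neq0$, a minimal prime $\fp\neq R_+$ of the
ideal $(\fc_r)$ cannot contain $\fc_{2r}$.

Assume that it does, and let $j\geq1$ be its height. Then $\fp$ contains all
forms in $\fc$ of degree at most $2r$. By Lemma \ref{operators} we get
$\fc_r\subseteq\fp^{r+1}R_\fp$. Since $L$ is infinite, there are
$b_1,\ldots,b_j\in\fc_r$ which are parameters of the regular local ring
$R_\fp$. They generate an ideal of colength at least $(r+1)^j$. Lemma
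\ref{flatlimit}, applied to $G_1,\ldots,G_c,b_1,\ldots,b_j$, gives
$$
(r+1)^j\deg(R/\fp)\leq e\,r^j\,.
$$
This contradicts Lemma \ref{franchetta} and proves the claim.

So the heights of $(\fc_s),(\fc_{2s}),(\fc_{4s}),\ldots$ increase strictly until
they reach $D$. Hence $\fc$ contains a system of parameters of $R$ of degree
$2^{D-1}s$. The quotient by these parameters is an Artinian complete
intersection whose socle degree is less than $2^{D-1}Ds+\sum k_j$.
\end{proof}

\begin{theorem}
\label{inclusion}
Let $0<v<v'$. There is an $\epsilon>0$, depending only on $N,D,v,v'$, such that
$h_0(\Rgen,[v,v'])<\epsilon$ has the following consequences.
\begin{enumerate}
\item $\Rgen_{\geq v'q}\subseteq I^{[q]}$ for all $q\gg0$.
\item In the general complete intersection of the same degrees, every form of
degree at least $v'$ belongs to $I^F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
$$
\delta=\frac{\min(1,v'-v)}{N+2+2^{D-1}D}\,,\qquad
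\nu=\binom{\lceil v/\delta\rceil+1+N}{N},\qquad
\epsilon=\frac{\delta^{D-1}}{(D-1)!\,\nu}\,.
$$
For large $q$ let $s=\lfloor\delta q\rfloor$ and $g=\lceil vq/s\rceil$. There
are at most $\nu$ monomials $X^{s\gamma}$ with $|\gamma|=g$. Multiplication by
them gives a map
$$
R_s\longrightarrow\bigoplus_{|\gamma|=g}\bigl(R/I^{[q]}\bigr)_{sg+s}\,,
$$
and $vq\leq sg+s\leq v'q$. The source has dimension
$(\nu\epsilon+o(1))\,eq^{D-1}$. So by the hypothesis the map has a non-zero
kernel for $q\gg0$. By Lemma \ref{pigeon} this kernel lies in $I^{[q]}R:\fm^t$,
where $t=s(g+N)\leq vq+(N+1)s$. Now Proposition \ref{boost} and the choice of
$\delta$ give (i).

For one fixed $q$, statement (i) expresses the surjectivity of a linear map in
degree $\lceil v'q\rceil$. So it holds on an open subset of $\Aff$, and this
gives (ii).
\end{proof}

\section{The exclusion bound}
\label{exclusionsection}

Let $R$ be a complete intersection of degrees $k$ over an extension field of
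$K$, and put $\bar R=R/I^{[q]}$. For an integer $T$ we denote by
$E(T)\subseteq\bar R$ the largest graded submodule which vanishes in degrees
$\geq T$. A form of degree $t\leq T$ belongs to $E(T)$ if and only if it is
annihilated by $\fm^{T-t}$. We show first that $E(T)$ is small if the higher
Koszul homology is small.

\begin{lemma}
\label{level}
Let $0<v_0<v\leq d_1+\ldots+d_D$. There is a constant $C=C(D,v_0,v)$ such that
the following holds for all $q\geq C$ and all $R$ as above. If
$h_j(R;q,t)\leq\epsilon\,eq^{D-1}$ for all $j\geq1$ and $t\leq vq$, then
$$
\dim E(\lfloor v_0q\rfloor)_t\leq C\epsilon\,eq^{D-1}\quad\text{for all }t\,.
$$
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_D$ be linear parameters of $R$. Put
$s=\lfloor(v-v_0)q/(D+1)\rfloor$ and $z=(x_1^s,\ldots,x_D^s)$. Since $z$ is a
regular sequence, there is a spectral sequence
$$
H_a\bigl(z;H_b(f^q;R)\bigr)\Longrightarrow H_{a+b}\bigl(f^q;R/(z)\bigr)\,.
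$$
The module $H_D(f^q;R/(z))$ is zero in degrees less than $(d_1+\ldots+d_D)q$.
In these degrees, no non-zero element of $H_D(z;\bar R)=(0:_{\bar R}z)(-Ds)$
survives all the differentials. For $t\leq v_0q$ we have $t+Ds<vq$, and so
$$
\dim(0:_{\bar R}z)_t\leq\sum_{r=2}^D\binom Dr h_{r-1}(R;q,t+rs)
\leq2^D\epsilon\,eq^{D-1}\,.
$$
For $E=E(\lfloor v_0q\rfloor)$, multiplication by the $x_l^s$ gives
$$
\dim E_t\leq\dim(0:_{\bar R}z)_t+D\dim E_{t+s}\,.
$$
We iterate this inequality until $E$ vanishes. The number of steps is bounded
in terms of $D,v_0,v$.
\end{proof}

Next we bound the space of polynomials with \emph{constant} coefficients which
become zero in $\bar R$. We allow $G$ to be generic only in a subvariety of
small codimension. This is needed because an element of the tight closure
could vary with $G$.

\begin{lemma}
\label{constants}
Let $g,r\geq1$, and suppose that
$k_j\geq(g+1)\max\bigl(g,r\binom{g+N}N\bigr)$ for all $j$. Let
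$Z\subseteq\Aff$ be an irreducible locally closed set of regular sequences, of
codimension at most $r$. Let $R$ be the corresponding complete intersection
over $L=K(Z)$. Let $t\geq1$ and $T\geq t(1+N/g)$. Then the kernel $V$ of the
map $(P/I^{[q]})_t\to\bar R_t$ satisfies
$$
\dim_KV\leq\prod_{j=1}^c\Bigl(\frac t{k_j}+1\Bigr)\cdot
\Bigl(\max_i\dim_LE(T)_i+\frac{2ne}{g}(t+1)^{D-1}\Bigr)\,.
$$
\end{lemma}

\begin{proof}
We first choose the directions in which we differentiate. The image of
$$
\Der_K(L)\longrightarrow\bigoplus_jP_{k_j}\otimes L,\qquad
\partial\longmapsto(\partial G_1,\ldots,\partial G_c),
$$
has codimension at most $r$. So it meets the $j$th summand in a subspace $W_j$
of codimension at most $r$. Put $s_j=\lfloor k_j/(g+1)\rfloor$ and
$l_j=k_j-gs_j$. Then
$$
r\binom{g+N}N\leq l_j\leq\frac{2k_j}g\,.
$$
Let $x_1,\ldots,x_D$ be linear parameters of $R$. By counting linear
conditions we find a non-zero binary form $w_j\in L[x_1,x_2]$ of degree $l_j$
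such that
$$
w_jX^{s_j\gamma}\in W_j\quad\text{for all }|\gamma|=g\,.
$$

Let $B=(P/I^{[q]})\otimes L$ and $\fg=(G)B$, so that $B/\fg=\bar R$ and
$V\otimes L\subseteq\fg$. Take $y\in(V\otimes L)\cap\fg^i$ and write
$$
y=\sum_{\alpha\in\NN^c,\ |\alpha|=i}b_\alpha G^\alpha,\qquad
b_\alpha\in B_{t-\alpha\cdot k}\,.
$$
We claim that the class of $b_\alpha w^\alpha$ in $\bar R$ lies in $E(T)$.

Choose $m_j=w_jX^{s_j\gamma_j}$ with $|\gamma_j|=g$. There are derivations
$\partial_j$ with $\partial_jG_j=m_j$ and $\partial_jG_{j'}=0$ for $j'\neq j$.
By means of a separating transcendence basis of $L$ they give a $K$-algebra
homomorphism $\psi:L\to L[[\lambda_1,\ldots,\lambda_c]]$ with
$\psi\equiv\mathrm{id}+\sum\lambda_j\partial_j$ modulo $(\lambda)^2$. Extend
$\psi$ to $B$ so that it fixes $P/I^{[q]}$. All coefficients of $\psi(y)$ lie
in $V\otimes L$, hence $\psi(y)$ is zero in $\bar R[[\lambda]]$. On the other
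hand, in $\bar R[[\lambda]]$ we have
$$
\psi(y)\equiv\sum_{|\alpha|=i}b_\alpha m^\alpha\lambda^\alpha
\pmod{(\lambda)^{i+1}}\,.
$$
So $b_\alpha w^\alpha\prod_jX^{\alpha_js_j\gamma_j}=0$ in $\bar R$ for every
choice of the $\gamma_j$. By Lemma \ref{pigeon}, $b_\alpha w^\alpha$ is
annihilated by $\fm^{(g+N)\sum\alpha_js_j}$. Its degree is
$t-g\sum\alpha_js_j$. The sum of this degree and this exponent is
$t+N\sum\alpha_js_j\leq t(1+N/g)\leq T$, and the claim is proved.

The form $w=w^\alpha$ has degree at most $2t/g$. It is a non-zero divisor,
since $R$ is free of rank $e$ over $L[x_1,\ldots,x_D]$. For the same reason
$\dim(R/w)_s\leq e\deg(w)(t+1)^{D-2}$ for $s\leq t$. The module
$(0:_{\bar R}w)(-\deg w)$ is a quotient of $H_1(f^q;R/w)$. Hence
$$
\dim(0:_{\bar R}w^\alpha)_{t-\alpha\cdot k}\leq\frac{2ne}g(t+1)^{D-1}\,.
$$

The class of $y$ in $\fg^i/\fg^{i+1}$ depends only on the classes of the
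$b_\alpha$ in $\bar R$. Summing over $i$ we get
$$
\dim_KV\leq\sum_{\alpha\cdot k\leq t}
\dim_L\bigl(E(T):_{\bar R}w^\alpha\bigr)_{t-\alpha\cdot k}\,.
$$
There are at most $\prod_j(t/k_j+1)$ summands, and the lemma follows.
\end{proof}

\begin{theorem}
\label{exclusion}
Let $u\in\NN$ and $u<v\leq d_1+\ldots+d_D$. There are $\epsilon>0$ and $k_0$,
depending only on $N,D,n,u,v$, with the following property. Suppose that
$\min k\geq k_0$ and that $h_j(\Rgen,[0,v])<\epsilon$ for all $j\geq1$. Then
$(I^*)_u=I_u$ in the general complete intersection of degrees $k$.
\end{theorem}

\begin{proof}
Put $\delta=\min(1,v-u)/4$ and $v_0=u+3\delta$, and let $C$ be the constant of
Lemma \ref{level}. Choose $g$ and $\epsilon$ such that
$$
(u+2\delta)\Bigl(1+\frac Ng\Bigr)<v_0\qquad\text{and}\qquad
C\epsilon v^c+\frac{2n}gv^N<\frac{\delta^N}{N!}\,.
$$
Let $k_0$ be the bound of Lemma \ref{constants} for this $g$ and for
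$r=\dim P_u$. Given the degrees $k$, fix a sufficiently large $q$ and put
$s=\lceil\delta q\rceil$, $t=uq+s$ and $T=\lfloor v_0q\rfloor$.

Let $\Aff'\subseteq\Aff$ be the non-empty open set of those $G$ which define a
smooth complete intersection and for which the hypothesis of Lemma \ref{level}
holds for this $q$. Let $\Sigma$ be the constructible set of pairs $(G,[f])$,
where $G\in\Aff'$ and $[f]$ is a line in $(P/I)_u$, such that
$$
f^qP_s\subseteq I^{[q]}+(G)\,.
$$

We claim that every fibre of $\Sigma$ over a point $[f]$ has codimension
greater than $r$ in $\Aff$. Otherwise it contains a set $Z$ as in Lemma
\ref{constants}, and the space $V$ of that lemma contains the image of
$f^qP_s$. By the flatness of the Frobenius on $P$ we have
$I^{[q]}:f^q=(I:f)^{[q]}\subseteq\fm^{[q]}$. As $s<q$, it follows that
$$
\dim V\geq\dim P_s\geq\frac{\delta^N}{N!}\,q^N\,.
$$
But $t+k_j\leq vq$ and $c+D-1=N$, so Lemmas \ref{level} and \ref{constants}
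give
$$
\dim V\leq\Bigl(C\epsilon v^c+\frac{2n}gv^N\Bigr)q^N\,.
$$
This contradiction proves the claim. Therefore $\dim\Sigma<\dim\Aff$, and a
general $G\in\Aff'$ does not lie in the image of $\Sigma$.

Let $R=P/(G)$ for such a $G$. The non-zero elements of the Jacobian ideal of
$R$ are test elements \cite[Theorem 3.4]{HH02}. This means that they multiply
$f^q$ into $I^{[q]}$ for every $f\in I^*$ and every $q$. The Jacobian ideal is
$R_+$-primary and generated in degree $\sum(k_j-1)$. So it contains $R_s$ as
soon as $s\geq(D+1)\sum k_j$, which we may assume. Hence an element
$f\in(I^*)_u\setminus I_u$ would give a point $(G,[f])$ of $\Sigma$.
\end{proof}

Together with Proposition \ref{universal}, Theorems \ref{inclusion} and
\ref{exclusion} give the following statement.

\begin{theorem}[Restriction theorem]
\label{restriction}
Let $A$ be the coordinate ring of some irreducible subvariety of $\PP^N$ of
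dimension $D-1$. Let $R$ be a general complete intersection ring of dimension
$D$ and of sufficiently large degrees.
\begin{enumerate}
\item If $h_0(A,[v,v'])=0$, where $0<v<v'$, then $R_{\geq v'}\subseteq I^F$.
\item If $h_j(A,[0,v])=0$ for all $j\geq1$, where $0<v\leq d_1+\ldots+d_D$,
then $I^*$ and $I$ agree in $R$ in all degrees less than $v$.
\end{enumerate}
\end{theorem}

In both parts it is enough that the numbers $h_j(A,\cdot)$ are smaller than a
positive constant which does not depend on $A$ or on $p$. We will use the
theorem in this form.

\section{Generic forms in a polynomial ring}
\label{polysection}

Let $\Phi$ be the function from the introduction. It is positive on $(0,d_1]$.

\begin{lemma}
\label{tau}
The function $\Phi$ has a smallest positive zero $\tau$, and
$\tau\leq d_1+\ldots+d_D$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be the function formed with $d_1,\ldots,d_i$ only. We have
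$\Phi_{i-1}(u)=\sum_{j\geq0}\Phi_i(u-jd_i)$. So if $\Phi=\Phi_n$ is positive on
$(0,u]$, then so is $\Phi_D$. But $\Phi_D(d_1+\ldots+d_D)$ is a $D$-fold
difference of a polynomial of degree $D-1$, and hence it is zero.
\end{proof}

Let $S$ be a polynomial ring in $D$ variables over an algebraically closed
field, and put $\sigma_t=\dim S_t$. For $a\geq1$ let $g=(g_1,\ldots,g_n)$ be
general forms in $S$ of degrees $ad_1,\ldots,ad_n$. Their Koszul complex has in
degree $t$ the Euler characteristic $\chi_t$, where
$$
\sum_t\chi_tz^t=\frac{\prod_i(1-z^{ad_i})}{(1-z)^D}\,.
$$
For bounded $t/a$ we have $\chi_t=a^{D-1}\Phi(t/a)+O(a^{D-2})$. Since
$\chi_t=\sigma_t$ for $t<ad_1$, it follows that $\chi_t>0$ for $0\leq t\leq va$
if $v<\tau$ and $a\gg0$.

\begin{definition}
The data $(D;d_1,\ldots,d_n)$ satisfy \emph{condition} (F) over the given field
if for every $0<v<\tau$
\begin{equation}
\label{F}
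\max_{j\geq1,\ t\leq va}\dim H_j(g;S)_t=o(a^{D-1})\qquad\text{for }a\to\infty\,.
\end{equation}
\end{definition}

Fr\"oberg's conjecture says that the Hilbert series of $S$ modulo general forms
of degrees $\delta_i$ is obtained by cutting off
$\prod(1-z^{\delta_i})/(1-z)^D$ before its first non-positive coefficient. It
is known for $D=2$ \cite{Fr} and for $D=3$ \cite{An} in every characteristic.
In characteristic zero it is known for up to $D+1$ forms, by Stanley's
Lefschetz theorem \cite{St}.

\begin{lemma}
\label{froberg}
Fr\"oberg's conjecture for at most $n$ forms in $D$ variables implies
{\rm(F)}.
\end{lemma}

\begin{proof}
Let $v<\tau$ and $a\gg0$. The coefficients $\chi_t$ are positive up to degree
$va$, and so are the corresponding coefficients for $g_1,\ldots,g_i$, for every
$i$. So up to this degree no series is cut off. This means that multiplication
by $g_i$ on $S/(g_1,\ldots,g_{i-1})$ is injective into all degrees $t\leq va$.
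By induction on $i$, the higher Koszul homology vanishes in these degrees.
\end{proof}

The next proof combines three known tools: a dimension count on an incidence
variety (compare \cite{HL}), the tangent space to catalecticant loci
\cite[Theorem 3.2]{IK}, and the Brunn--Minkowski inequality for sets of initial
exponents (compare \cite{Ok}).

\begin{proposition}
\label{many}
Over every algebraically closed field, \eqref{F} holds for all
$0<v<\min(\tau,2d_1)$. In particular {\rm(F)} holds if $\tau\leq2d_1$.
\end{proposition}

\begin{proof}
Put $m=D-1$. In degrees $t\leq va$ the Koszul complex has only two terms. So we
have to show that $\kappa=\dim(S/(g))_t$ is at most $\chi_t+o(a^m)$, uniformly
in $t$. We discard the forms of degree greater than $t$, and we may assume that
some form remains and that $\kappa>0$. Put $b_i=t-ad_i$, so that
$0\leq b_i\leq ad_i$.

Consider the pairs $(g,\theta)$, where $g$ is general and $\theta\in S_t^\vee$
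vanishes on $(g)_t$. They form an irreducible variety of dimension
$\kappa+\sum\sigma_{ad_i}$. Let $\Theta$ be the closure of its image in
$S_t^\vee$. Let $\theta\in\Theta$ be a general point, and let $S/J$ be the
graded Gorenstein algebra of socle degree $t$ which it defines. Put
$$
r_i=\dim(S/J)_{b_i}=\dim(S/J)_{ad_i}\,.
$$
The fibre over $\theta$ is contained in $\prod_iJ_{ad_i}$, and therefore
$\kappa\leq\dim\Theta-\sum_ir_i$.

Choose $i$ such that $\rho=r_i/\sigma_{b_i}\leq1$ is minimal, and write $b=b_i$
and $b'=ad_i$. At all points of $\Theta$ the pairing of $S_b$ with $S_{b'}$ has
rank at most $r_i$, and at $\theta$ its two kernels are $J_b$ and $J_{b'}$. So
the tangent vectors to $\Theta$ at $\theta$ vanish on $J_bJ_{b'}$. Hence
\begin{equation}
\label{count}
\kappa\leq\sigma_t-\dim(J_bJ_{b'})-\rho\sum_i\sigma_{b_i}\,.
\end{equation}

We have $\dim J_b=(1-\rho)\sigma_b$, and
$\dim J_{b'}\geq(1-\rho)\sigma_{b'}$ because $b\leq b'$. From one degree to the
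next, the Hilbert function of $S/J$ rises by at most $O(a^{m-1})$, as one sees
by factoring out a linear form. By symmetry it also falls by at most this much.
So $\dim J_{b'-m}\geq(1-\rho)\sigma_{b'}-O(a^{m-1})$.

Let $U,U'\subset\ZZ^m$ be the sets of exponents of the initial monomials of
$J_b$ and of $J_{b'-m}$, with the last coordinate omitted. Since
$J_bJ_{b'}\supseteq J_bJ_{b'-m}S_m$, we have
$$
\dim(J_bJ_{b'})\geq\#\bigl(U+U'+\{0,1\}^m\bigr)
=\operatorname{vol}\bigl((U+[0,1]^m)+(U'+[0,1]^m)\bigr)\,.
$$
If $U$ and $U'$ are non-empty, then by the Brunn--Minkowski inequality this is
at least $\bigl((\#U)^{1/m}+(\#U')^{1/m}\bigr)^m$. As $b+b'=t$, we get
$$
\dim(J_bJ_{b'})\geq(1-\rho)\sigma_t-o(a^m)\,.
$$
If one of the two sets is empty, then $1-\rho=O(1/a)$ and this inequality is
trivial. Now \eqref{count} gives
$\kappa\leq\rho\chi_t+o(a^m)\leq\chi_t+o(a^m)$.
\end{proof}

\begin{lemma}
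\label{above}
If {\rm(F)} holds, then for every $v'>\tau$
$$
\max_{\tau a\leq t\leq v'a}\dim(S/(g))_t=o(a^{D-1})\,.
$$
\end{lemma}

\begin{proof}
For every homogeneous ideal $J$ the quotient $\dim J_t/\sigma_t$ is
non-decreasing in $t$. It is enough to see this for monomial ideals. Give the
step from an exponent $\beta$ of degree $t$ to $\beta+e_l$ the weight
$\beta_l+1$. Then weight $t+D$ leaves each monomial of degree $t$ and weight
$t+1$ enters each monomial of degree $t+1$. So
$(t+D)\dim J_t\leq(t+1)\dim J_{t+1}$, with equality for $J=S$.

By (F) we have $\dim(S/(g))_{\lfloor va\rfloor}=(\Phi(v)+o(1))a^{D-1}$ for
$v<\tau$. Since $\Phi(v)\to0$ for $v\to\tau$, the lemma follows.
\end{proof}

We now return to the field $K$, and we turn the forms $g_i$ into a subvariety
of $\PP^N$.

\begin{lemma}
\label{transfer}
Suppose that $f_1,\ldots,f_n$ is a regular sequence in $P$. Let
$g_1,\ldots,g_n\in S$ be forms of degrees $ad_1,\ldots,ad_n$ which generate an
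$S_+$-primary ideal. Then there is a graded domain $A=P/\fq$ of dimension $D$
such that for all $j$ and all $0\leq v<v'$
$$
h_j(A,[v,v'])\leq a^{1-D}\max_{av-D<s\leq av'}\dim H_j(g;S)_s\,.
$$
\end{lemma}

\begin{proof}
Extend the sequence to homogeneous parameters $f_1,\ldots,f_{N+1}$. Then $P$ is
finite and free over $B=K[f_1,\ldots,f_{N+1}]$. Give the variables of $S$ the
degree $1/a$. Map $B$ to $S$ by $f_i\mapsto g_i$ for $i\leq n$ and
$f_i\mapsto0$ for $i>n$. This map is graded and finite.

Let $S'$ be the quotient of $P\otimes_BS$ by a minimal prime. It is a
$\frac1a\NN$-graded domain, finite over $P$, and finite of some rank
$\rho\geq1$ over $S$. Let $A$ be the image of $P$ in $S'$. The part $M$ of $S'$
in integral degrees is an $A$-module of some rank $\rho'\geq1$. Comparing
Hilbert functions gives $\rho'e(A)=\rho a^{D-1}$. We apply Lemma
\ref{rank}(ii) to $M$ over $A$ and to $S'$ over $S$. In terms of the standard
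grading of $S$ this gives
$$
\frac{h_j(A;q,t)}{e(A)}=a^{1-D}\dim H_j(g^q;S)_{at}+O(q^{D-2})\,.
$$
The monomials with exponents $\beta\in\{0,\ldots,q-1\}^D$ form a basis of $S$
over $S^q$. Therefore
$$
\dim H_j(g^q;S)_{at}=\sum_{|\beta|\equiv at\ (q)}\dim H_j(g;S)_{(at-|\beta|)/q}\,.
$$
This sum has $q^{D-1}$ terms. For $vq\leq t\leq v'q$ their degrees lie in the
interval $(av-D,av']$.
\end{proof}

\section{Tight closure of generic forms}
\label{mainsection}

\begin{theorem}
\label{main}
Let $K$ be an algebraically closed field of characteristic $p>0$. Let
$f_1,\ldots,f_n\in K[X_0,\ldots,X_N]$ be a homogeneous regular sequence of
degrees $1\leq d_1\leq\ldots\leq d_n$, and let $2\leq D<n$. Suppose that one of
the following conditions holds.
\begin{enumerate}
\item $D\leq3$.
\item $\tau\leq2d_1$.
\item The data $(D;d_1,\ldots,d_n)$ satisfy {\rm(F)} over $K$.
\item They satisfy {\rm(F)} in characteristic zero {\rm(}for example,
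$n=D+1${\rm)}, and $p$ exceeds a bound which depends only on $N$, $D$ and the
$d_i$.
\end{enumerate}
Then there is a number $k_0$ with the following property. Let
$G_1,\ldots,G_{N+1-D}$ be general forms of arbitrary degrees $\geq k_0$. Then
in the ring $R=K[X_0,\ldots,X_N]/(G_1,\ldots,G_{N+1-D})$ the ideal
$I=(f_1,\ldots,f_n)$ satisfies
$$
(I^*)_u=(I^F)_u=
\begin{cases}I_u&\text{for }u<\tau,\\ R_u&\text{for }u>\tau.\end{cases}
$$
In particular $I^*=I^F=I+R_{>\tau}$ if $\tau$ is not an integer.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) imply (iii), by Lemma \ref{froberg} and Proposition
\ref{many}. Assume (iii). Choose $0<v_0<\tau<v<v'$ such that $[v_0,v']$
contains no integer other than possibly $\tau$. By Lemma \ref{tau} we have
$v_0\leq d_1+\ldots+d_D$. Let $\epsilon>0$ be small enough for Theorem
\ref{inclusion} with the interval $[v,v']$, and for Theorem \ref{exclusion}
with the interval $[0,v_0]$ and all integers $0\leq u<v_0$.

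By (F) and Lemma \ref{above} there are an integer $a$ and forms $g_i$ of
degrees $ad_i$, generating a primary ideal, such that
\begin{equation}
\label{small}
\dim H_j(g;S)_s<\epsilon a^{D-1}
\quad\text{if}\quad
\begin{cases}
j\geq1\text{ and }s\leq av_0,\ \text{ or}\\
j=0\text{ and }av-D<s\leq av'.
\end{cases}
\end{equation}
Lemma \ref{transfer} gives a domain $A$ with $h_0(A,[v,v'])<\epsilon$ and
$h_j(A,[0,v_0])<\epsilon$ for $j\geq1$. By Proposition \ref{universal} the same
inequalities hold for $\Rgen$ once $\min k$ is large. The statement now follows
from Theorems \ref{inclusion} and \ref{exclusion}.

For (iv), note that $\epsilon$ does not depend on $p$. We can satisfy
\eqref{small} in characteristic zero by forms $g_i$ with integer coefficients
which generate a primary ideal. These are finitely many conditions on the ranks
of integer matrices, so they persist modulo all large primes.
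\end{proof}

\begin{corollary}
\label{dimthree}
Let $D=3$ and let $f_1,\ldots,f_n$ be as in Theorem \ref{main}. Put
$\triangle=(\sum d_i)^2-(n-1)\sum d_i^2$. Suppose that $\triangle\geq0$ and that
$$
\tau'=\frac{d_1+\ldots+d_n+\sqrt\triangle}{n-1}
$$
lies between $d_n$ and $d_1+d_2$ and is not an integer. Then
$I^*=I+R_{>\tau'}$ in the general three-dimensional complete intersection ring
of large degrees.
\end{corollary}

\begin{proof}
For $0<u\leq d_1+d_2$ we have $2\Phi(u)/u^2=1-\sum_i\max(1-d_i/u,0)^2$. This is
strictly decreasing for $u\geq d_1$, and it vanishes at $\tau'$. So
$\tau=\tau'$.
\end{proof}

The number $\triangle$ is the discriminant of the syzygy bundle. It enters
Section~1 of \cite{Br08} through Bogomolov's restriction theorem.

\begin{corollary}
\label{equal}
Let $f_1,\ldots,f_n\in K[X_0,\ldots,X_N]$ be generic forms of degree $d$, or
any regular sequence of this degree. Suppose that $2\leq D<n\leq N+1$ and
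$n\geq2^{D-1}$. Then the conclusion of Theorem \ref{main} holds with
$$
\tau=\frac{d}{1-n^{-1/(D-1)}}\,.
$$
\end{corollary}

\begin{proof}
On $[d,2d]$ we have $(D-1)!\,\Phi(u)=u^{D-1}-n(u-d)^{D-1}$. The given number is
the only zero in this interval, so Theorem \ref{main}(ii) applies.
\end{proof}

For $D=3$ and $n=5$ this is the formula $(*)$ from the introduction. For $D=2$
we get $\tau=nd/(n-1)$, which is the bound of \cite{Br08}.

\begin{example}
For forms of degree $d=30$ the bound $\tau$ takes the following values, rounded
to two decimals.

\smallskip
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$&$8$&$9$&$10$&$16$&$27$\\ \hline
$D=2$&$34.29$&$33.75$&$33.33$&$32$&$31.15$\\
$D=3$&$46.41$&$45$&$43.87$&$40$&$37.15$\\
$D=4$&$60$&$57.78$&$55.99$&$49.74$&$45$
\end{tabular}
\end{center}
\smallskip
\end{example}

The starting point of \cite{Br08} is that in dimension two, $d+1$ generic forms
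of degree $d$ generate everything of degree $d+1$ up to tight closure. We can
determine the corresponding number of forms in every dimension, up to one
boundary value.

\begin{corollary}
Let $d\geq2$ and $2\leq D<n\leq N+1$. Let $I$ be generated by $n$ generic forms
of degree $d$ in $K[X_0,\ldots,X_N]$. Let $R$ be a general complete
intersection quotient of dimension $D$ and of large degrees. Then
$$
(I^*)_{d+1}=
\begin{cases}
R_{d+1}&\text{if }n>(d+1)^{D-1},\\
I_{d+1}\neq R_{d+1}&\text{if }n<(d+1)^{D-1}.
\end{cases}
$$
\end{corollary}

\begin{proof}
In the first case Corollary \ref{equal} applies, and $\tau<d+1$. In the second
case $d+1<\min(\tau,2d)$. So Proposition \ref{many} gives \eqref{F} for some $v$
with $d+1<v<\tau$. We conclude by Lemma \ref{transfer}, Proposition
\ref{universal} and Theorem \ref{exclusion}. Finally
$(R/I)_{d+1}=(P/I)_{d+1}\neq0$, because $(N+1)(d-1)\geq d+1$.
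\end{proof}

The same estimates determine the Hilbert--Kunz multiplicity in the limit.

\begin{corollary}
In the cases {\rm(i)--(iii)} of Theorem \ref{main} we have
$$
\lim_{\min k\to\infty}\frac{e_{HK}(I\Rgen)}{k_1\cdots k_c}=\int_0^\tau\Phi(u)\,du\,.
$$
\end{corollary}

\begin{proof}
Let $0<v_0<\tau<v'$. The proof of Theorem \ref{main} works with arbitrarily
small $\epsilon$. So $h_j(\Rgen,[0,v_0])\to0$ for $j\geq1$. In degree $t$ the
Koszul complex of $f_1^q,\ldots,f_n^q$ has Euler characteristic
$eq^{D-1}\Phi(t/q)+O(q^{D-2})$. Hence the degrees $t\leq v_0q$ contribute
$\int_0^{v_0}\Phi$ in the limit. The degrees $t\geq v'q$ contribute nothing, by
Theorem \ref{inclusion}(i). The contribution of the remaining degrees is
$O(v'-v_0)$. Now let $v_0$ and $v'$ tend to $\tau$.
\end{proof}

In the situation of Corollary \ref{equal} the integral equals
$d\,\tau^{D-1}/D!$, which matches the lower bound of Hanes \cite{Hanes}. For
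the maximal ideal of generic complete intersection surfaces in $\PP^4$ it
equals $(15+5\sqrt5)/48$.

\begin{question}
Suppose that $\tau$ is an integer. Does every form of degree $\tau$ in $\Rgen$
belong to $I^*$? In dimension two this is true whenever the syzygy bundle is
strongly semistable. Our method cannot reach the degree $\tau$, since it
controls the Koszul homology only up to an error which is small but positive.
\end{question}

\begin{thebibliography}{99}

\bibitem{An} D. Anick, \emph{Thin algebras of embedding dimension three},
J. Algebra 100 (1986), 235--259.

\bibitem{BDL} M. Boij, E. Dannetun and S. Lundqvist, \emph{Independence of
generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.

\bibitem{Br04} H. Brenner, \emph{Slopes of vector bundles on projective curves
and applications to tight closure problems}, Trans. Amer. Math. Soc. 356
(2004), 371--392.

\bibitem{Br08} H. Brenner, \emph{Looking out for stable syzygy bundles}, with
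an appendix by G. Hein, Adv. Math. 219 (2008), 401--427.

\bibitem{BF} H. Brenner and H. Fischbacher-Weitz, \emph{Generic bounds for
Frobenius closure and tight closure}, Amer. J. Math. 133 (2011), 889--912.

\bibitem{BC} R.-O. Buchweitz and Q. Chen, \emph{Hilbert--Kunz functions of
cubic curves and surfaces}, J. Algebra 197 (1997), 246--267.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of
ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem{Fa} G. Faltings, \emph{Diophantine approximation on abelian
varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded
algebras}, Math. Scand. 56 (1985), 117--144.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{Hanes} D. Hanes, \emph{Notes on the Hilbert--Kunz function},
J. Algebra 265 (2003), 619--630.

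\bibitem{Hara} N. Hara, \emph{A characterization of rational singularities in
terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

\bibitem{HH90} M. Hochster and C. Huneke, \emph{Tight closure, invariant
theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. 3 (1990),
31--116.

\bibitem{HH02} M. Hochster and C. Huneke, \emph{Comparison of symbolic and
ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic
forms}, Comm. Algebra 15 (1987), 227--239.

\bibitem{HS} C. Huneke and K. E. Smith, \emph{Tight closure and the Kodaira
vanishing theorem}, J. Reine Angew. Math. 484 (1997), 127--152.

\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras,
and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{La10} A. Langer, \emph{A note on restriction theorems for semistable
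sheaves}, Math. Res. Lett. 17 (2010), 823--832.

\bibitem{Ok} A. Okounkov, \emph{Brunn--Minkowski inequality for
multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2
anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{St} R. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the
Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{Tr} V. Trivedi, \emph{Hilbert--Kunz density function and Hilbert--Kunz
multiplicity}, Trans. Amer. Math. Soc. 370 (2018), 8403--8428.

\bibitem{Vo} C. Voisin, \emph{On a conjecture of Clemens on rational curves on
hypersurfaces}, J. Differential Geom. 44 (1996), 200--213.

\end{thebibliography}

\end{document}
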